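\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ranexp}{\mathbb{R}_{\textnormal{an},\exp}}
\newcommand{\Rsubexp}{\mathcal{R}_{\textnormal{subexp}}}
\DeclareMathOperator{\re}{Re}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Integer-valued o-minimal functions: a short proof]{A short proof of a P\'olya-type theorem for integer-valued o-minimal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

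\begin{abstract}
Bhardwaj, McCulloch, Ramachandran and Woo proved that an integer-valued $\Ranexp$-definable function which is $O(2^{(1+10^{-5})x})$ eventually equals $P_1(x)+P_2(x)2^x$, with $P_1,P_2\in\Q[X]$. We give a short proof, which allows any $\delta<1/8$ in place of $10^{-5}$. Like theirs, it starts from Wilkie's approximation theorem. The rest of the analysis consists of Cauchy's estimate on one circle and a polynomial identity. The same estimate also gives their theorem on concordant functions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Call $f:\R\to\R$ \emph{integer-valued} if $f(a)\in\Z$ for every large enough integer $a$. Wilkie \cite[Theorem 5.1]{Wilkie} proved that an integer-valued function which is definable in $\Ranexp$, and is $O(C^x)$ for some $C<2$, agrees with a polynomial on a half-line. The model for results of this kind is a theorem of P\'olya \cite{Polya}.

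\begin{theorem}[P\'olya]
An entire function that maps $\N$ into $\Z$, and is $O(|z|^M2^{|z|})$ at infinity for some $M$, has the form $P_1(z)+P_2(z)2^z$ with $P_1,P_2$ polynomials.
\end{theorem}

\noindent
Selberg \cite{Selberg} allowed an exponential type slightly above $\ln 2$, and Langley \cite{Langley} carried P\'olya's theorem over to a half-plane. The definable counterpart is the main theorem of Bhardwaj, McCulloch, Ramachandran and Woo \cite[Theorem 1.2]{BMRW}. It is the case $\delta=10^{-5}$ of the following statement.

\begin{theorem}\label{main}
Let $0\le\delta<1/8$, and let $f:\R\to\R$ be an integer-valued function, definable in $\Ranexp$, with
$$|f(x)|=O\big(2^{(1+\delta)x}\big)\qquad\text{as }x\to\infty.$$
Then $f(x)=P_1(x)+P_2(x)2^x$ for some $P_1,P_2\in\Q[X]$ and all large real $x$.
\end{theorem}

\noindent
We keep the general plan of \cite{Wilkie} and \cite{BMRW}: approximate $f$ by a function analytic on a half-plane, and show that certain integer combinations of its values are too small to be nonzero. The approximation is due to Wilkie (Fact~\ref{W}) and involves no arithmetic. It is used in \cite{BMRW} as well, and it is the only result beyond o-minimality and textbook facts that we quote for Theorem~\ref{main}.

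What we simplify is the estimate. Let $E$ be the shift by $1$, and let $\Delta=E-1$. Following Langley, the proof in \cite{BMRW} uses the operators $E^n(E-1)^m(E-2)^n$, with $m$ about $10^5n$. Bounding them takes a cancellation lemma for a two-variable polynomial, Stirling estimates on an arc and on a segment, and several formulas from \cite{Langley}; see \cite[Lemmas 3.1, 3.2 and Proposition 3.3]{BMRW}. We take $m=n$. After $2^x$ is factored out of the function, the operator $E(E-1)(E-2)$ becomes
$$4E\Delta(E^2-\Delta^2).$$
In this form no cancellation is needed: we expand the $n$th power and bound each term by Cauchy's formula.

The reason to try $X(X-1)(X-2)$ is that it is monic, integral and small on $[0,2]$. The use of such polynomials is classical. It underlies the transform methods of Pisot \cite{Pisot} and Buck \cite{Buck}; see \cite{Yoshino} for half-planes and \cite{Wald} for a survey. Our argument needs no transforms and no potential theory.

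\smallskip
\noindent
The method also gives the second theorem of \cite{BMRW}, an analog of results of Perelli and Zannier \cite{PZ} and Pila \cite{Pila} on entire functions. A function $f$ is \emph{$k$-concordant} if, on every set of at most $k+1$ integers beyond some fixed bound, it agrees with a polynomial in $\Z[X]$. Put $\gamma_k=1+1/2+\dots+1/k$, so that $\gamma_0=0$.

\begin{theorem}[{\cite[Theorem 1.3]{BMRW}}]\label{concord}
Let $k\in\N$ and $0<C<e^{\gamma_k}+1$. A $k$-concordant function $f:\R\to\R$ which is definable in $\Ranexp$ and is $O(C^x)$ agrees with a polynomial in $\Q[X]$ for all large real $x$.
\end{theorem}

\noindent
For other work on integer-valued definable functions, see Jones, Thomas and Wilkie \cite{JTW} and Jones and Qiu \cite{JQ}.

\subsection*{Notation and conventions}
We write $\N=\{0,1,\dots\}$. The letter $a$ denotes a positive integer, $p$ a prime, $x$ a real number and $c$ a positive constant. Definable means definable in $\Ranexp$ with parameters. We put $\HH=\{z\in\C:\re z\ge0\}$, and analytic on $\HH$ means analytic on a neighborhood of $\HH$.

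As above, $Eh(z)=h(z+1)$ and $\Delta=E-1$. For every polynomial $Q$ and every $C>0$,
\begin{equation}\label{twist}
Q(E)\big(C^zh(z)\big)=C^z\,Q(CE)h(z),
\end{equation}
as one checks on monomials.

\section{Preliminaries}

\noindent
This section contains the two tools shared by \S\ref{IV} and \S\ref{CIV}. The first is a bound for differences. On the function $t^z$, where $0<t\le1$, the operators $E$ and $\Delta$ act as scalars of modulus $t$ and $1-t$. The lemma says that a slowly growing analytic function behaves little worse than an average of these examples.

\begin{lemma}\label{cauchy}
Let $h$ be analytic on $\HH$, with $|h(z)|\le c\,2^{\eta|z|}$ there for some $\eta\ge0$. If $\mu,\nu\in\N$ and $N=\mu+\nu+1$, then
$$|E^\mu\Delta^\nu h(1)|\ \le\ cN4^{\eta N}\int_0^1t^\mu(1-t)^\nu\,dt.$$
\end{lemma}

\begin{proof}
The residue theorem gives the classical formula
$$E^\mu\Delta^\nu h(1)=\sum_{j=0}^\nu(-1)^{\nu-j}\binom{\nu}{j}h(\mu+1+j)
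=\frac{\nu!}{2\pi i}\oint_{|z-N|=N}\frac{h(z)\,dz}{\prod_{\ell=\mu+1}^{N}(z-\ell)}.$$
The circle lies in $\HH$ and has length $2\pi N$. On it we have $|h(z)|\le c\,4^{\eta N}$ and $|z-\ell|\ge N-(N-\ell)=\ell$, so the denominator has modulus at least $N!/\mu!$. This gives the bound $cN4^{\eta N}\mu!\,\nu!/N!$. Finally, $\mu!\,\nu!/N!$ is the value of the beta integral in the statement.
\end{proof}

\subsection*{O-minimality}
The structure $\Ranexp$ is o-minimal \cite{DMM}, so a definable subset of $\R$ that is unbounded above contains a half-line. This has the following consequence.

\begin{fact}\label{omin}
Two definable functions that agree at all large integers agree at all large real numbers.
\end{fact}

\noindent
The second tool is Wilkie's theorem \cite[\S4 and Lemma 5.3]{Wilkie}. Part (i) below is his Theorem 4.2 together with his Lemma 5.3, and part (ii) is his Corollary 4.8.

\begin{fact}[Wilkie]\label{W}
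The field of germs at $+\infty$ of definable functions has a subfield $\Rsubexp$ with the following properties.
\begin{enumerate}
\item[(i)] For $u\in\Rsubexp$ and $\epsilon>0$, there is a right half-plane to which $u$ continues analytically and on which $|u(z)|\le e^{\epsilon|z|}$.
\item[(ii)] If $f$ is definable and grows at most exponentially, then for every $R>0$ there is a finite sum $G(x)=\sum_ju_j(x)\lambda_j^x$, with $u_j\in\Rsubexp$ and $\lambda_j>0$, such that $|f(x)-G(x)|<e^{-Rx}$ for all large $x$.
\end{enumerate}
\end{fact}

\noindent
Here $\Rsubexp$ is Wilkie's field of representatives for the residue field of the ring of subexponential germs, not that whole ring. We apply his theorem as in \cite[Theorem 3.1]{JQ} and \cite[Proposition 2.5]{BMRW}, and include the deduction.

\begin{corollary}\label{approx}
Let $f$ be definable and $O(C^x)$, where $C\ge1$, and let $\epsilon>0$. For every large integer $B$ there are a constant $c$ and an analytic function $g$ on $\HH$ with
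$$|f(x+B)-g(x)|\le7^{-x}\quad(x\ge0),\qquad |g(z)|\le c\,C^{\re z}\,2^{\epsilon|z|}\quad(z\in\HH).$$
\end{corollary}

\begin{proof}
Take $G$ from (ii) with $R=\ln7$. If $G=0$, take $g=0$. Otherwise we may assume that the $u_j$ are nonzero and that $\lambda_1>\lambda_2>\cdots$. Applying (i) to $u_j$ and $1/u_j$ gives $|u_j(x)|=e^{o(x)}$, and so $|G(x)|=\lambda_1^xe^{o(x)}$. Since $G(x)=O(C^x)$, every $\lambda_j$ is at most $C$. By (i), the function $g(z)=G(z+B)$ is then as required once $B$ is large.
\end{proof}

\noindent
Replacing $f(x)$ by $f(x+B)$, with $B\in\N$, affects neither the hypotheses nor the conclusions of Theorems~\ref{main} and \ref{concord}. We refer to this as translating $f$.

\section{Integer-valued definable functions}\label{IV}

\noindent
Put
$$L=E(E-1)(E-2)=E^3-3E^2+2E.$$

\begin{proposition}\label{decay}
Let $g$ be analytic on $\HH$, with $|g(z)|\le c\,2^{\re z+\eta|z|}$ there for some $0\le\eta<1/8$. Then $L^ng(a)\to0$ as $n\to\infty$, for each $a\ge1$.
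\end{proposition}

\begin{proof}
The function $g(z+a-1)$ satisfies the hypothesis with another constant $c$, so we may take $a=1$. Write $g(z)=2^zh(z)$, so that $|h(z)|\le c\,2^{\eta|z|}$. Since $2E-1=E^2-\Delta^2$, we have
$$2E(2E-1)(2E-2)=4E\Delta(E^2-\Delta^2).$$
Hence, by \eqref{twist},
$$L^ng(1)=2\cdot4^n\sum_{j=0}^n(-1)^j\binom nj E^{3n-2j}\Delta^{n+2j}h(1).$$
Lemma~\ref{cauchy} applies to every term with the same $N=4n+1$. Summing the bounds and writing $s=1-t$, we get
$$|L^ng(1)|\ \le\ 2cN4^{\eta N}\int_0^1\big(4ts(t^2+s^2)\big)^n\,dt.$$
The integral is at most $2^{-n}$, because
$$8ts(t^2+s^2)=(t+s)^4-(t-s)^4\le1.$$
Thus $L^ng(1)=O\big(n\,2^{(8\eta-1)n}\big)$, which tends to $0$.
\end{proof}

\begin{remark}
The same operator can be written as the cubic form $4E\Delta(E+\Delta)$. That leads to the integrand $(4ts)^n$, whose maximum is $1$. The exponential saving comes from multiplying the cubic form by $E-\Delta=1$ before taking absolute values.
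\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Corollary~\ref{approx} with $C=2^{1+\delta}$ and $0<\epsilon<1/8-\delta$. After translating, we have $f(a)\in\Z$ for all $a\ge1$, and $f=g+r$ on $[0,\infty)$. Here $|r(x)|\le7^{-x}$, and $g$ satisfies the hypothesis of Proposition~\ref{decay} with $\eta=\delta+\epsilon$.

The operator $L^n$ involves only shifts by $n$ or more, and the absolute values of its coefficients sum to at most $6^n$. So $|L^nr(a)|\le(6/7)^n$, and therefore $L^nf(a)\to0$ for each $a$. These numbers are integers. Hence there is $m\ge1$ such that
\begin{equation}\label{zero}
L^nf(a)=0\qquad\text{for all }n\ge m
\end{equation}
holds for $a=1,2,3$. By the identity
$$L^nf(a+3)=L^{n+1}f(a)+3L^nf(a+2)-2L^nf(a+1)$$
and induction on $a$, statement \eqref{zero} holds for every $a\ge1$.

Taking $n=m$ gives $(E-1)^m(E-2)^mf(a)=0$ for all $a>m$. The rational solutions of this linear recurrence are spanned over $\Q$ by the sequences $a^j$ and $a^j2^a$ with $0\le j<m$. So there are $P_1,P_2\in\Q[X]$ with $f(a)=P_1(a)+P_2(a)2^a$ for all $a>m$. Fact~\ref{omin} extends this equality to all large real $x$.
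\end{proof}

\subsection*{Relation to Wilkie's conjecture}
Wilkie \cite{Wilkie} conjectured that an integer-valued definable function which is $O(C^x)$, for any $C$, is eventually an exponential polynomial whose bases are positive algebraic integers. Theorem~\ref{main} covers $C<2^{9/8}=2.18\ldots$; we have not tried to optimize this constant. Bases other than $1$ and $2$ must be admitted by the time $C$ reaches $\theta=(3+\sqrt5)/2=2.61\ldots$, because $\theta^x+\theta^{-x}$ is definable and integer-valued.

\section{Concordant definable functions}\label{CIV}

\noindent
As in \cite{Pila} and \cite{BMRW}, we compare the size of $\Delta^nf(1)$ with its divisibility by small primes. The divisibility below is known from those papers. In \cite{BMRW} it is derived from traces in cyclotomic fields, but the binomial theorem is enough.

\begin{lemma}\label{div}
Suppose that $f$ agrees with a polynomial in $\Z[X]$ on each set of at most $k+1$ positive integers. Then $\Delta^nf(1)$ is an integer multiple of
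$$D_n=\prod_{\ell=1}^k\ \prod_{p\le n/\ell}p.$$
\end{lemma}

\begin{proof}
Fix $p$, and let $0\le j\le k$. The number $(E^p-1)^jf(a)$ involves only $j+1$ values of $f$, so in computing it we may replace $f$ by an element of $\Z[X]$. Since $E^p-1$ maps $\Z[X]$ into $p\Z[X]$, this number is divisible by $p^j$ for every $a\ge1$.

The exponent of $p$ in $D_n$ is $\ell=\min(k,\lfloor n/p\rfloor)$. Write $\Delta^p=(E^p-1)+pA$ with $A\in\Z[E]$. Then
$$\Delta^nf(1)=\sum_{j=0}^{\ell}\binom{\ell}{j}p^{\ell-j}\,\Delta^{n-\ell p}A^{\ell-j}(E^p-1)^jf(1),$$
and each term is divisible by $p^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{concord}]
If $k=0$, then Theorem~\ref{main} applies, and $C<2$ forces $P_2=0$. Let $k\ge1$. As $e^{\gamma_k}+1>3$, we may assume that $C\ge3$. Choose $\epsilon>0$ with
$$\rho:=4^\epsilon(C-1)<e^{\gamma_k}.$$
After translating, $f$ satisfies the hypothesis of Lemma~\ref{div}, and Corollary~\ref{approx} gives $f(x)=C^xh(x)+r(x)$ for $x\ge0$. Here $|r(x)|\le1$, and $h$ is analytic on $\HH$ with $|h(z)|\le c\,2^{\epsilon|z|}$.

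Since $CE-1=(C-1)E+\Delta$, equation \eqref{twist} and Lemma~\ref{cauchy} give
$$|\Delta^nf(1)|\ \le\ Cc\,(n+1)4^{\epsilon(n+1)}\int_0^1\big((C-1)t+(1-t)\big)^n\,dt+2^n\ =\ O(n\rho^n).$$
By the prime number theorem, in the form $\sum_{p\le x}\ln p\sim x$, we have $D_n=e^{\gamma_kn+o(n)}$. So Lemma~\ref{div} forces $\Delta^nf(1)=0$ for all large $n$. Newton's formula
$$f(a)=(1+\Delta)^{a-1}f(1)=\sum_{n\ge0}\binom{a-1}{n}\Delta^nf(1)$$
now expresses $f$ on the positive integers as a polynomial with rational coefficients, and Fact~\ref{omin} finishes the proof.
\end{proof}

\end{document}
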